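\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\qed{{\hfill $\Box$ \bigskip}}
\def\FF{{\cal F}}
\def\R{{\bf R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Q{{\bf Q}}
\def\K{{\bf K}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\pf{\noindent{\bf Proof.} }

\begin{document}

\title{\Large \bf A direct construction of the dual process
of a diffusion with measure-valued drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Kim and Song:
a non-symmetric diffusion with measure-valued drift, killed upon
leaving an arbitrary bounded domain, has a transient continuous Hunt
process as a strong dual with respect to a suitable reference measure,
and this dual is strong Feller. We write down the law of the dual process
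for every starting point, as a mixture of time-reversed paths of fixed
length. The only inputs concerning the diffusion are the continuity and
positivity of its killed transition density and a Gaussian upper bound.
No potential theory is used. The construction also gives the joint law
of the time and the place at which the dual process dies.
\end{abstract}

\section{Introduction}

In this paper, we revisit the duality theorem of Kim and Song \cite{KS2}
for diffusions with measure-valued drifts.

Let $d\ge 3$. The Kato class $\K_{d,1}$ consists of the signed Radon
measures $\nu$ on $\R^d$ for which
$$
\lim_{r\downarrow 0}\,\sup_{x\in\R^d}\int_{|x-y|\le r}
\frac{|\nu|(dy)}{|x-y|^{d-1}}=0 .
$$
Fix $\mu=(\mu^1,\dots,\mu^d)$ with all components in $\K_{d,1}$, and let
$L$ be one of the operators
$$
\frac12\sum_{i,j=1}^d\partial_i(a_{ij}\partial_j),
\qquad
\frac12\sum_{i,j=1}^d a_{ij}\partial_i\partial_j ,
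$$
where the matrix $(a_{ij})$ is $C^1$, uniformly elliptic and possibly
non-symmetric. We write $(X,\P_x)$ for the diffusion with formal
generator $L+\mu\cdot\nabla$. It is a Markov process with continuous
paths in $\R^d$, constructed by Bass and Chen \cite{BC}. See Section 1 of
\cite{KS2} for the reduction of non-symmetric $(a_{ij})$ to the symmetric
case. For a bounded domain $D$, put $\tau_D:=\inf\{t>0:X_t\notin D\}$.
The killed process $X^D$ equals $X$ before $\tau_D$ and equals a cemetery
point $\partial$ from $\tau_D$ on. Its transition density $q^D$ and its
Green function $G_D$ were studied in \cite{KS,KS1}.

The transposed kernel of $q^D$ need not be sub-Markovian, so Lebesgue
measure is in general not a possible duality measure. Kim and Song
introduced
$$
h_D(x):=\int_D G_D(y,x)\,dy,\qquad \xi_D(dx):=h_D(x)\,dx ,
$$
and proved that $X^D$ has a strong dual with respect to $\xi_D$ which is a
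transient continuous Hunt process with a strong Feller resolvent
(Theorem 3.1 and Proposition 3.4 in the arXiv version of \cite{KS2}).
This is the main theorem of \cite{KS2}. The Harnack inequalities and the
Martin boundary results in the later sections of that paper are built on
it, and we do not treat them here.

The proof in \cite{KS2} appeals to Liao's existence theorem for dual
processes (see \cite{L}), which belongs to the potential theory of Chung
and Rao \cite{CR}. To verify its hypotheses, one shows that
$G_D(\cdot,y)$ is harmonic away from $y$ and is a pure potential. This
requires further theorems, including one on the behavior of conditioned
processes at their lifetime. The same route is taken for related
processes in \cite{KS3} and \cite{CKS}, and we know of no other proof.
General existence theorems give weaker conclusions. Theorem 13.24 of
\cite{CW}, as applied in \cite{CKS}, gives a standard dual. Fitzsimmons'
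theorem (see \cite{G}) gives a left continuous, moderately Markov dual.
The theorem of Beznea and R\"ockner \cite{BR} gives a right process after
the state space is enlarged and its topology is changed. Nor can one
simply appeal to the regularity of the dual semigroup. It need not act on
$C_0(D)$, and a strong Feller semigroup need not have a c\`adl\`ag
realization on its state space \cite{BCR}.

We will construct the dual process directly. The function $h_D$ is the
integral over $t$ of the total mass of the transposed kernel at time $t$.
So we build a finite measure $\Q_{t,x}$ on paths of length $t$ from the
transposed kernel, and define the law of the dual process to be
$$
\frac1{h_D(x)}\int_0^\infty \Q_{t,x}\,dt .
$$
Kolmogorov's criterion makes the paths continuous. They stay in $D$
because, after any positive time, they are paths of $X^D$ read backwards.
The lifetime has a density bounded by a constant times $1/h_D(x)$, and
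this gives quasi-left continuity. The proof uses no harmonic functions,
Riesz decomposition or general duality theorem.

The ingredients are classical. The link between duality and time reversal
is developed in \cite{N} and \cite{CW}. The measure $\Q_{t,x}$ is an
unnormalized mixture of reversed Markovian bridges, and (\ref{e:rev})
below is a form of the usual absolute continuity relation for bridges;
see \cite{FPY,CU}, where decompositions into bridges of random length also
appear. Using absolute continuity at positive times to reach every
starting point, with a separate argument at time zero, is familiar from
\cite{AKR}. We use none of the results of these works. Our contribution
is to combine these ideas into a proof of the theorem.

The paper has two further sections. Section 2 recalls the facts about
$q^D$ that we need and constructs the measures $\Q_{t,x}$. Section 3
proves the duality theorem and finds the law of the death time and place
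of the dual process.

Functions on $D$ are extended by $f(\partial)=0$. We write $a\wedge b$ for
the minimum of $a$ and $b$, and $\|\cdot\|_\infty$ for the supremum norm.

\section{Reversed paths in bounded domains}

From now on $D$ is an arbitrary bounded domain. Apart from the Markov
property and the path continuity of $X$, we use only the following result
on the forward process, which is also the starting point of \cite{KS2}.

\begin{thm}\label{t:input} (Theorem 2.4 and Lemma 2.5 in \cite{KS1})
The process $X^D$ has a transition density $q^D$ with respect to Lebesgue
measure which is jointly continuous and strictly positive on
$(0,\infty)\times D\times D$. There are $c_1,c_2>0$ such that on this set
\begin{equation}\label{e:gauss}
q^D(t,x,y)\le c_1t^{-d/2}e^{-c_2|x-y|^2/t}.
\end{equation}
\end{thm}

The Chapman--Kolmogorov equation for $q^D$ holds at every point, since
both of its sides are continuous by bounded convergence. Recall that
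$G_D(x,y)=\int_0^\infty q^D(t,x,y)\,dt$. Put
$$
p_t(x,y):=q^D(t,y,x),\qquad k_t(x):=\int_Dp_t(x,y)\,dy,
\qquad\mbox{so that}\qquad h_D(x)=\int_0^\infty k_t(x)\,dt .
$$
By (\ref{e:gauss}) and the boundedness of $D$, there is a constant
$M\ge1$ such that for all $t>0$ and $x\in D$,
\begin{equation}\label{e:mom}
0<k_t(x)\le M(1\wedge t^{-d/2}),\qquad
\int_D|x-y|^4p_t(x,y)\,dy\le Mt^2 .
\end{equation}
Let $g$ be a bounded Borel function on $D$. By dominated convergence, the
functions
\begin{equation}\label{e:cont}
x\mapsto\int_Dp_t(x,y)g(y)\,dy
\quad\mbox{and}\quad
x\mapsto\int_0^\infty e^{-\alpha s}\int_Dp_s(x,y)g(y)\,dy\,ds
\end{equation}
are bounded and continuous on $D$ for $t>0$ and $\alpha\ge0$. For the
first we use $p_t\le c_1t^{-d/2}$, and for the second we use
(\ref{e:mom}) and $d\ge3$. In particular $h_D$ is bounded, continuous and
strictly positive.

Let $W:=C([0,\infty),D)$, with the $\sigma$-field generated by the
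coordinates.

\begin{lemma}\label{l:Q}
For $t>0$ and $x\in D$ there is a measure $\Q_{t,x}$ on $W$ of total mass
$k_t(x)$, carried by the paths which start at $x$ and are constant on
$[t,\infty)$, with the following property. Whenever
$0=s_0<s_1<\dots<s_n=t$, the vector $(w(s_1),\dots,w(s_n))$ has density
\begin{equation}\label{e:fdd}
\prod_{i=1}^np_{s_i-s_{i-1}}(x_{i-1},x_i),
\qquad (x_1,\dots,x_n)\in D^n,\quad x_0:=x .
\end{equation}
Moreover, $(t,x)\mapsto\Q_{t,x}(A)$ is Borel for every measurable
$A\subset W$.
\end{lemma}

\pf
The last time in (\ref{e:fdd}) is always $t$. Hence, by the
Chapman--Kolmogorov equation, these densities are consistent and all have
mass $k_t(x)$. Kolmogorov's extension theorem, applied after
normalization, gives an $\R^d$-valued process $(Y_s)_{0\le s\le t}$ with
$Y_0=x$ which has these distributions under a measure $\Q$ of mass
$k_t(x)$. Let $0\le r<s\le t$. Integrating out $Y_t$, $Y_s$ and $Y_r$ in
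this order and using (\ref{e:mom}), we get
$$
\int|Y_s-Y_r|^4\,d\Q\le M^3(s-r)^2 .
$$
By Kolmogorov's continuity criterion (Theorem I.2.1 in \cite{RY}), a
process satisfying such a bound has a continuous modification. So we may
assume that $Y$ has continuous paths in $\R^d$.

We next show that $Y$ stays in $D$. Let $0<\eps<t$ and $u:=t-\eps$. For
every Borel function $F\ge0$ on $C([0,u],\R^d)$,
\begin{equation}\label{e:rev}
\int F\big((Y_{\eps+r})_{r\le u}\big)\,d\Q
=\int_D\E_z\Big[F\big((X_{u-r})_{r\le u}\big)\,q^D(\eps,X_u,x);\,
u<\tau_D\Big]\,dz .
\end{equation}
Indeed, each side defines a finite measure on $C([0,u],\R^d)$. Under
either measure, the coordinates at times $0=r_0<r_1<\dots<r_n=u$ have
density
$$
q^D(\eps,y_0,x)\prod_{i=1}^nq^D(r_i-r_{i-1},y_i,y_{i-1}),
\qquad (y_0,\dots,y_n)\in D^{n+1}.
$$
On the left this is (\ref{e:fdd}). On the right it is the Markov property
of $X^D$, started at $z=y_n$. Thus the two measures are equal.

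Take $F$ to be the indicator of the closed set of paths which meet
$\R^d\setminus D$. The right-hand side of (\ref{e:rev}) is then zero, so
$\Q$-almost every path lies in $D$ throughout $[\eps,t]$. Let
$\eps\downarrow0$ along a sequence. Since $Y_0=x\in D$, almost every path
lies in $D$ throughout $[0,t]$. We define $\Q_{t,x}$ to be the law of
$(Y_{s\wedge t})_{s\ge0}$ under $\Q$.

If $A$ is a cylinder set, then (\ref{e:fdd}) shows that $\Q_{t,x}(A)$ is
Borel in $(t,x)$. The monotone class theorem extends this to all
measurable $A$.
\qed

\section{The dual process of $X^D$}

We use the terminology of Chapter I of \cite{BG}. A Hunt process is a
normal strong Markov process with right continuous paths having left
limits, whose completed filtration is right continuous, and which is
quasi-left continuous on $[0,\infty)$. As in \cite{KS2}, it is called
continuous if its paths are continuous before the lifetime, and transient
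if the expected time spent in each compact set is a bounded function of
the starting point.

Let $\{P^D_t\}$ be the semigroup of $X^D$. Its density with respect to
$\xi_D$ is $\overline q^D(t,x,y):=q^D(t,x,y)/h_D(y)$.

\begin{thm}\label{t:main}
For every bounded domain $D$ there is a transient continuous Hunt process
$\wh X^D$ in $D$ which is a strong dual of $X^D$ with respect to $\xi_D$.
That is, its semigroup $\{\wh P^D_t\}$ has density
$\wh q^D(t,x,y)=\overline q^D(t,y,x)$ with respect to $\xi_D$, and
\begin{equation}\label{e:dual}
\int_Df\,P^D_tg\,d\xi_D=\int_Dg\,\wh P^D_tf\,d\xi_D,
\qquad f,g\in L^2(D,\xi_D).
\end{equation}
Furthermore, if $f$ is a bounded Borel function on $D$, then
$\wh P^D_tf$ and
$\wh G^D_\alpha f:=\int_0^\infty e^{-\alpha s}\wh P^D_sf\,ds$ are bounded
and continuous on $D$ for all $t>0$ and $\alpha\ge0$.
\end{thm}

\pf
We write $h$ for $h_D$ and $\wh X$ for $\wh X^D$. On
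$\wh\Omega:=[0,\infty)\times W$ define
$$
\wh\zeta(t,w):=t,\qquad
\wh X_s(t,w):=\begin{cases}w(s),&s<t,\\ \partial,&s\ge t,\end{cases}
\qquad
\theta_s(t,w):=\big((t-s)^+,\,w(s+\cdot)\big),
$$
and $\wh X_\infty:=\partial$. For $x\in D$ put
\begin{equation}\label{e:def}
\wh\P_x(dt,dw):=\frac1{h(x)}\,dt\,\Q_{t,x}(dw).
\end{equation}
This is a probability kernel, because $h(x)=\int_0^\infty k_t(x)\,dt$,
and $\wh\P_x(\wh X_0=x)=1$. Let $\wh\P_\partial$ be the unit mass at a
point with $t=0$. Every path of $\wh X$ is continuous on $[0,\wh\zeta)$
and, if $\wh\zeta>0$, has the left limit $w(\wh\zeta)\in D$ at
$\wh\zeta$. In particular, all paths are right continuous with left
limits. Let $(\FF_s)$ be the usual completion of the filtration generated
by $\wh X$.

\medskip
\noindent{\it Step 1: the semigroup.}
Let $0=s_0<s_1<\dots<s_n$ and $x_0=x$. For $t>s_n$, apply (\ref{e:fdd}) at
the times $s_1,\dots,s_n,t$. Integrating out first $w(t)$ and then $t$, we
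find that on $\{s_n<\wh\zeta\}$ the vector
$(\wh X_{s_1},\dots,\wh X_{s_n})$ has the $\wh\P_x$-density
$$
\frac1{h(x)}\prod_{i=1}^np_{s_i-s_{i-1}}(x_{i-1},x_i)
\int_{s_n}^\infty k_{t-s_n}(x_n)\,dt
=\prod_{i=1}^n\frac{p_{s_i-s_{i-1}}(x_{i-1},x_i)\,h(x_i)}{h(x_{i-1})}.
$$
Since $\partial$ is absorbing, $\wh X$ is therefore a Markov process with
semigroup
\begin{equation}\label{e:sg}
\wh P^D_sf(x)=\frac1{h(x)}\int_Dp_s(x,y)f(y)h(y)\,dy
=\int_D\overline q^D(s,y,x)f(y)\,\xi_D(dy).
\end{equation}
Both sides of (\ref{e:dual}) equal the integral of $f(x)g(y)$ against the
measure $h(x)q^D(t,x,y)\,dx\,dy$. The marginals of this measure are
$(P^D_t1_D)\xi_D\le\xi_D$ and $(\wh P^D_t1_D)\xi_D\le\xi_D$, so the
integral converges absolutely by the Cauchy--Schwarz inequality. This
proves (\ref{e:dual}).

For bounded Borel $f$, the continuity of $\wh P^D_tf$ and
$\wh G^D_\alpha f$ follows from (\ref{e:sg}) and (\ref{e:cont}) with
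$g=fh$. Also $|\wh P^D_tf|\le\|f\|_\infty$, and
$$
|\wh G^D_\alpha f(x)|\le\frac{\|fh\|_\infty}{h(x)}
\int_0^\infty k_s(x)\,ds=\|fh\|_\infty .
$$
Taking $f=1_D$ and $\alpha=0$ gives
$\wh\E_x[\wh\zeta]\le\|h\|_\infty$. Hence $\wh X$ is transient.

\medskip
\noindent{\it Step 2: the strong Markov property.}
This is the usual discretization argument. Let $T$ be an
$(\FF_{s+})$-stopping time, $\Lambda\in\FF_{T+}$, and
$T_n:=2^{-n}(\lfloor2^nT\rfloor+1)$. Then
$\Lambda\cap\{T_n=j2^{-n}\}\in\FF_{j2^{-n}}$ for each $j$. So, for $s>0$
and bounded continuous $f$ on $D$, Step 1 gives
$$
\wh\E_x\big[f(\wh X_{T_n+s});\Lambda\big]
=\wh\E_x\big[\wh P^D_sf(\wh X_{T_n});\Lambda\big].
$$
Since $f$ and $\wh P^D_sf$ are continuous, both are right continuous along
the paths of $\wh X$. Letting $n\to\infty$, we may replace $T_n$ by $T$.
Thus $\wh X$ is strong Markov relative to $(\FF_{s+})$. The Markov
property relative to $(\FF_{s+})$ implies $\FF_{s+}=\FF_s$
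(Proposition I.8.12 in \cite{BG}).

\medskip
\noindent{\it Step 3: quasi-left continuity on $[0,\infty)$.}
Let $x\in D$ and let $T_n\uparrow T$ be stopping times. The only
discontinuity of a path is at $\wh\zeta$, so $\wh X_{T_n}\to\wh X_T$
outside the event
$$
A:=\{T_n<\wh\zeta\mbox{ for all }n,\ T=\wh\zeta\}.
$$
We must show that $\wh\P_x(A)=0$. By (\ref{e:def}) and (\ref{e:mom}), for
$y\in D$ and $\eps>0$,
$$
h(y)\,\wh\P_y(\wh\zeta\le\eps)=\int_0^\eps k_t(y)\,dt\le M\eps .
$$
The strong Markov property at $T_n$ therefore gives
$$
\wh\E_x\big[h(\wh X_{T_n});\,T_n<\wh\zeta\le T_n+\eps\big]\le M\eps .
$$
On $A$ we have $T_n<\wh\zeta\le T_n+\eps$ for all large $n$, and
$h(\wh X_{T_n})\to h(\wh X_{\wh\zeta-})>0$. By Fatou's lemma,
$\wh\E_x[h(\wh X_{\wh\zeta-});A]\le M\eps$. As $\eps$ is arbitrary,
$\wh\P_x(A)=0$. Hence $\wh X$ is a Hunt process.
\qed

It is pointed out in \cite{KS2} that the dual process might be killed in
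the interior of $D$. The construction shows that this always happens.

\begin{prop}\label{p:death}
For every $x\in D$, the dual process has a finite lifetime and
$\wh X^D_{\wh\zeta-}\in D$, $\wh\P_x$-almost surely. More precisely,
$$
\wh\P_x\big(\wh\zeta\in dt,\ \wh X^D_{\wh\zeta-}\in dy\big)
=\frac{q^D(t,y,x)}{h_D(x)}\,dt\,dy,\qquad t>0,\ y\in D .
$$
\end{prop}

\pf
In (\ref{e:def}) we have $\wh\zeta=t$ and $\wh X^D_{\wh\zeta-}=w(t)$. Now
use (\ref{e:fdd}) with $n=1$.
\qed

\end{document}
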